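# Short Proofs of the High-Rate Scaling Laws for Verification Decoding of LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Pfister determined how the thresholds of $(j,k)$-regular low-density parity-check (LDPC) codes scale when $j$ is fixed and $k$ grows. Their central theorem gives the verification decoder LM2-MB a threshold of order $1/k$, so that strictly sparse signals can be recovered with a bounded oversampling ratio. This paper gives short proofs of that theorem and of its four companion scaling laws, with the same constants and converses. For the three density evolution (DE) laws, Bernoulli's inequality compares the finite-degree recursion directly with its limit. Both stopping-set laws follow from one first-moment bound that covers linear and sublinear sizes together.

## I. Introduction

Over a large alphabet, two values computed independently rarely agree unless both are right. Luby and Mitzenmacher [2] built two decoders on this principle, now called LM1 and LM2. The principle also applies to noiseless compressed sensing (CS), where the nonzero entries of the signal play the role of errors [3].

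In [1], Zhang and Pfister studied these decoders as the code rate tends to one. They obtained five scaling laws for the binary erasure channel (BEC) and the $q$-ary symmetric channel ($q$-SC). Their DE proofs construct decreasing sequences of majorants, compute their limits, and use Vitali's theorem to obtain uniform convergence. Their stopping-set proof for LM1 expands a two-variable saddle point, maximizes the resulting exponent, and treats two further ranges of small sets separately.

Related work analyzes node-based verification decoders [4], [5], spatially coupled measurement matrices [6], and stopping-set exponents of more general ensembles [7]. We know of no later proof of the five laws, so [1] is our point of comparison.

### A. Main Contribution

The scaling laws and their constants are due to [1]. The contribution here is the following simplification of their proofs.

1. Bernoulli's inequality bounds each DE map by its own limit, taken at a slightly different error rate (plus a small linear term for LM1). The definition of the threshold then gives geometric decay. This removes Lemmas 2, 3, 6 and 11 of [1], and with them the complex analysis.
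2. An LM1 stopping set can be pruned until it has at most $j$ correct nodes per erroneous node. A suitable evaluation of the generating function then turns the sum over the correct nodes into an exponential series. This replaces Theorem 17 and Lemmas 19, 20 and 23 of [1].

The second argument includes the stopping sets with more correct than erroneous nodes, which [1] sets aside in a footnote. It also proves the BEC stopping-set law, whose proof is sketched there.

No lemma of [1] is assumed, but we keep several of its ideas. These are the estimates $s\le(k-1)\delta y$ and $r\le1$ in Section IV, the use of a single test point in the converses, and the generating function (6). Our evaluation point for (6) is adapted from its approximate saddle point. The first-moment method for stopping sets comes from [8], [9].

### B. Structure of the Paper

Section II defines the decoders and their recursions, and Section III states the five laws. The DE laws are proved in Section IV. The stopping-set laws are proved independently in Section V, and Section VI concludes.

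## II. Background on Codes and Decoders

### A. Ensemble and Signal Model

Write $\kappa=k-1$. A random $(j,k)$-regular graph has $n$ variable nodes of degree $j$ and $jn/k$ checks of degree $k$, whose edge sockets are joined by a uniform matching. For DE on the BEC, we also allow a fixed edge-perspective variable degree polynomial $\lambda$ with $\lambda(0)=0$. In that case $j=1/\int_0^1\lambda$ is the average degree.

In the DE analysis, each symbol is erased or corrupted independently with probability $\delta$. In CS, the "received value" of every entry is zero, so the erroneous nodes form the support of the signal. The abbreviation w.h.p. refers to $n\to\infty$ with $k$ fixed.

As in [1], we assume that no false verification occurs. This is the large-$q$ model of the $q$-SC. For a fixed real signal and independent continuous edge weights it holds almost surely, because a false match forces the weights to satisfy one of finitely many nontrivial polynomial equations.

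### B. Decoding Algorithms

In the message-based (MB) decoders, each outgoing message is computed from the inputs on the *other* edges. A check sends the value that satisfies its equation, and marks it verified if all those inputs are verified. A variable node sends its received value, unverified, until one of the following supplies a verified value:

- (a) an input equals the received value;
- (b) an input is verified;
- (c) two inputs agree.

LM1 uses (a) and (b), while LM2-MB uses all three rules. Verified messages stay verified. An iteration has two passes, the first of which uses only (a). A node itself is verified when a rule applies to its full set of $j$ inputs.

LM1 also has an equivalent node-based form [4]. There, a check verifies its unverified neighbors if it has only one edge to them, or if they are all correct.

### C. Analysis Tools

Let $Q(x)=1-(1-x)^\kappa$. Suppose that a variable-to-check message is erased or incorrect with probability $\delta y$, where $0\le y\le1$, and put
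$$
s=Q(\delta y),\qquad z=\delta y+(1-\delta)s^{j-1},\qquad r=Q(z).
$$
On a tree, $s$ is the probability that a check message is erased or incorrect. After the first pass of a verification decoder, variable messages are unverified with probability $z$ and check messages with probability $r$. The rules therefore give the recursion $y_0=1$, $y_{i+1}=f(y_i)$, where
$$
f(y)=\begin{cases}
\lambda(s)&\text{for the BEC},\\
r^{j-1}&\text{for LM1},\\
P(s,r):=s^{j-1}+(j-1)s^{j-2}(r-s)&\text{for LM2-MB}.
\end{cases}\tag{1}
$$
These are the recursions of [10], [2] studied in [1].

Each $f$ is a nondecreasing map of $[0,1]$ into itself. Indeed, $s$ and $r$ increase with $y$ and satisfy $0\le s\le r\le1$. On this region, for $j\geq 3$,
$$
\partial_rP=(j-1)s^{j-2}\ge0,\qquad \partial_sP=(j-1)(j-2)s^{j-3}(r-s)\ge0.
$$

The only outside result we need is the standard DE theorem [11], [2]: *for fixed $k,\delta,i$, the fraction of erased or incorrect variable-to-check messages after $i$ iterations converges in probability to $\delta y_i$ as $n\to\infty$.* Since removing errors only improves the messages, the same holds for a uniformly random pattern of $\lfloor\delta n\rfloor$ errors.

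Following the proofs in [1], we say that decoding *succeeds* if $y_i\to0$ and *fails* if $\inf_i y_i>0$. Thus the block length tends to infinity before the iteration count does. Corollary 9 strengthens success to recovery of every symbol for regular codes with $j\ge3$.

## III. Main Results

Each decoder has a scaled error rate $t>0$ and a limit profile $\phi$.

| Decoder | Error rate $\delta$ | Profile $\phi(t)$ |
|---|---|---|
| BEC | $t/\kappa$ | $\lambda(1-e^{-t})$ |
| LM1, $j\ge2$ | $t\kappa^{-j/(j-1)}$ | $(1-e^{-t^{j-1}})^{j-1}$ |
| LM2-MB, $j\ge3$ | $t/k$ | $(1-e^{-t})^{j-2}\bigl(1+(j-2)e^{-t}\bigr)$ |

In each case define
$$
\tau=\max\{t\ge0:\ \phi(ty)\le y\text{ for all }y\in[0,1]\}.\tag{2}
$$
The maximum exists and is positive because $\phi$ is continuous, $\phi(t)=O(t)$, and $\phi(t)\to1$ as $t\to\infty$. The parameters $(\alpha,\bar\alpha)$ of [1] are $(t/j,\tau/j)$ for the BEC and LM2-MB, and $(t,\tau)$ for LM1.

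For the stopping-set laws, let $j\ge3$ and $N=n\kappa^{-j/(j-2)}$. Define $c\in(0,1)$ and $\bar\beta_j$ by
$$
\ln c-j\ln(1-c)-\tfrac12(j-2)(1+c)=0,\qquad
\bar\beta_j=\left(\frac{c^2}{(1-c)^j}\right)^{1/(j-2)}.\tag{3}
$$
The left side of the first equation increases strictly from $-\infty$ to $\infty$, so $c$ is unique.

The five laws of [1, Section III] are as follows.

(i) **[DE-BEC]** If $t<\tau$, decoding succeeds for all large $k$. If $t>\tau$, it fails for every $k$ with $\delta\le1$.

(ii) **[SS-BEC]** For each $\theta\in[0,1)$ and all large $k$, w.h.p. every pattern of at most $\theta eN$ erasures is corrected.

(iii) **[DE-$q$-SC-LM1]** For all large $k$, LM1 succeeds if $t<\tau$ and fails if $t>\tau$.

(iv) **[DE-$q$-SC-LM2-MB]** For all large $k$, LM2-MB succeeds if $t<\tau$ and fails if $t>\tau$.

(v) **[SS-$q$-SC-LM1]** For each $\theta\in[0,1)$ and all large $k$, w.h.p. LM1 corrects every pattern of at most $\theta\bar\beta_jN$ errors.

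Here $t$ or $\theta$ is fixed before $k$ is taken large.

## IV. High-Rate Scaling of the DE Thresholds

### A. DE Scaling Law for the BEC

**Theorem 1.** *On the BEC with $\delta=t/\kappa\le1$, decoding succeeds for all large $k$ if $t<\tau$, and fails for every $k$ if $t>\tau$.*

The following lemma serves all three decoders. Put $L(x)=-\kappa\ln(1-x)$, and note that $L(x)\to t$ whenever $k\to\infty$ and $\kappa x\to t$.

**Lemma 2.** *For $y\in[0,1]$,*
$$
Q(xy)\le1-e^{-L(x)y}\qquad(0\le x<1),\tag{4}
$$
$$
\phi(ty)\le (t/\tau)\,y\qquad(0\le t\le\tau).\tag{5}
$$
*If $t>\tau$, there is a point $y_*\in(0,1]$, independent of $k$, with $\phi(ty_*)>y_*$. Decoding fails whenever $f(y_*)\ge y_*$.*

*Proof.* Raising Bernoulli's inequality $(1-x)^y\le1-xy$ to the power $\kappa$ gives (4). Applying (2) at the point $ty/\tau$ gives (5). The point $y_*$ exists by (2), and it is positive because $\phi(0)=0$. Since $f$ is nondecreasing, $f(y_*)\ge y_*$ implies $y_i\ge y_*$ for all $i$. ∎

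*Proof of Theorem 1.* If $t<\tau$, then $L(\delta)<\tau$ for large $k$. By (4) and (5),
$$
f(y)=\lambda(s)\le\phi(L(\delta)y)\le\frac{L(\delta)}{\tau}\,y,
$$
so $y_i\to0$. If $t>\tau$, the bound $s\ge1-e^{-ty}$ gives $f(y_*)\ge\phi(ty_*)>y_*$ for every $k$. ∎

### B. DE Scaling Laws for the $q$-SC

#### 1) The LM1 Decoder

**Theorem 3.** *Let $j\ge2$ and $\delta=t\kappa^{-j/(j-1)}$. For all large $k$, LM1 succeeds if $t<\tau$ and fails if $t>\tau$.*

*Proof.* Put $\eta=\kappa\delta$, so that $\eta\to0$ and $\kappa\eta^{j-1}=t^{j-1}$. Hence $t_k:=L(\eta^{j-1})^{1/(j-1)}\to t$.

Since $Q$ is concave and $Q(0)=0$, it is subadditive, and $s\le\eta y$. Together with (4), this gives
$$
r\le s+Q(s^{j-1})\le\eta y+Q(\eta^{j-1}y^{j-1})\le\eta y+1-e^{-(t_ky)^{j-1}}.
$$
The $(j-1)$th power is increasing and $(j-1)$-Lipschitz on $[0,1]$. For $t<\tau$ and large $k$, it follows from (5) that
$$
f(y)\le\phi(t_ky)+(j-1)\eta y\le\bigl(t_k/\tau+(j-1)\eta\bigr)\,y.
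$$
The coefficient tends to $t/\tau<1$, so decoding succeeds for large $k$.

For fixed $y>0$ we have $s\sim\eta y$. Thus $\kappa z\to(ty)^{j-1}$ and $f(y)\to\phi(ty)$. If $t>\tau$, then $f(y_*)>y_*$ for large $k$, and decoding fails. ∎

#### 2) The LM2-MB Decoder

The next result is the central theorem of [1] (its Theorem 12).

**Theorem 4.** *Let $j\ge3$ and $\delta=t/k$. For all large $k$, LM2-MB succeeds if $t<\tau$ and fails if $t>\tau$.*

*Proof.* Here $\phi(t)=P(1-e^{-t},1)$. If $t<\tau$, then $L(\delta)<\tau$ for large $k$. By the monotonicity of $P$, (4) and (5),
$$
f(y)\le P(s,1)\le\phi(L(\delta)y)\le\frac{L(\delta)}{\tau}\,y,
$$
so $y_i\to0$.

For fixed $y>0$ we have $s\to1-e^{-ty}>0$. Thus $z$ has a positive limit, $r\to1$, and $f(y)\to\phi(ty)$. If $t>\tau$, then $f(y_*)>y_*$ for large $k$, and decoding fails. ∎

*Remark 5.* In CS, Theorem 4 uses $jn/k=(j/t)\delta n$ measurements, so every oversampling ratio above $j/\tau$ suffices as $\delta\to0$. The proof is also effective. It requires only $L(\delta)<\tau$, which holds whenever $\delta\le\tau/(\kappa+\tau)$. For $j=3$ we have $\phi(t)=1-e^{-2t}$ and $\tau=1/2$, so oversampling ratio $6$ gives success for every $k$.

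## V. High-Rate Scaling of Stopping Sets

Call disjoint sets $(T,U)$ of variable nodes, with $U\ne\emptyset$, a *stopping pair* if every check adjacent to $T\cup U$ has at least two edges to $T\cup U$, at least one of which goes to $U$.

If node-based LM1 stalls, its unverified correct nodes $T$ and unverified erroneous nodes $U$ form a stopping pair. If erasure decoding stalls with erased set $U$, then $(\emptyset,U)$ is a stopping pair. Hence the next theorem gives (ii) and (v).

**Theorem 6.** *Fix $j\ge3$ and $0\le\theta<1$. For all large $k$, with probability $1-O(n^{-(j-2)/2})$:*

*(a) there is no stopping pair $(\emptyset,U)$ with $|U|\le\theta eN$;*

*(b) there is no stopping pair $(T,U)$ with $|U|\le\theta\bar\beta_jN$.*

### A. Counting Stopping Pairs

It suffices to exclude pairs with $|T|\le j|U|$. Indeed, in any stopping pair at most $j|U|$ checks have exactly one edge to $U$. For each of them keep one neighbor in $T$, and discard the rest of $T$. The result is still a stopping pair.

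Let $E(a,b)$ be the expected number of stopping pairs with $|T|=a$ and $|U|=b$.

**Lemma 7.** *Fix $u\in(0,1]$ and $d>0$. There are a constant $C=C(j)$ and a sequence $\epsilon_k\to0$ such that, for all large $k$, all $n$, all $1\le b\le dN$ and all $0\le a\le jb$,*
$$
E(a,b)\le Cb^2\,\frac{(bwu^{j/2})^a}{a!}\,\Bigl(wu^{-j/2}e^{1-j+ju/2+\epsilon_k}\Bigr)^b,
\qquad w:=(b/N)^{(j-2)/2}.
$$

*Proof.* Put $\beta=b/n$. Then $w=(\kappa\beta)^{j/2}/\beta$ and $\kappa\beta\le d\kappa^{-2/(j-2)}\to0$. Below, $o(b)$ denotes a term whose ratio to $b$ tends to zero as $k\to\infty$, uniformly in $n,a,b$. We use $0^0=1$.

Fix $T$ and $U$. Label each check socket $x$, $y$ or $1$ according to whether its edge comes from $T$, from $U$ or from neither. This labeling is uniform among
$$
M=\frac{(jn)!}{(ja)!\,(jb)!\,(jn-ja-jb)!}
$$
possibilities. The labelings of one check that a stopping pair allows are enumerated by
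$$
g(x,y)=1+(1+x+y)^k-(1+x)^k-ky.\tag{6}
$$
The probability that $(T,U)$ is a stopping pair is therefore
$$
p=\frac{[x^{ja}y^{jb}]\,g^{jn/k}}{M}\le\frac{g(x,y)^{jn/k}}{M\,x^{ja}y^{jb}}.\tag{7}
$$
The bound holds for all $x,y>0$, and also for $x=0$ if $a=0$. Choose
$$
y=\sqrt{u\beta/\kappa},\qquad x=\frac{a}{n\kappa y}.
$$
Since $x/y=a/(ub)\le j/u$, we have $k(x+y)=O(\sqrt{\kappa\beta})\to0$.

Every allowed labeling other than the all-$1$ labeling contains two sockets labeled $x,y$ or $y,y$. Choosing these two sockets first gives
$$
g\le1+k\kappa\,(xy+y^2/2)(1+x+y)^{k-2}.
$$
Consequently,
$$
g^{jn/k}\le\exp\bigl(jn\kappa(xy+y^2/2)\,e^{k(x+y)}\bigr)=e^{ja+jub/2+o(b)}.
$$

Next, $(jn)!/(jn-ja-jb)!\ge\bigl(jn(1-(j+1)\beta)\bigr)^{j(a+b)}$. Combining this with $\ell!\le e(\ell+1)(\ell/e)^\ell$ for $\ell=ja$ and $\ell=jb$ yields
$$
\frac1M\le Cb^2\Bigl(\frac{a}{en}\Bigr)^{ja}\Bigl(\frac{\beta}{e}\Bigr)^{jb}e^{o(b)}.
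$$
When both estimates are substituted into (7), the powers of $a$ cancel:
$$
p\le Cb^2\,(\kappa y)^{ja}\,(\beta/y)^{jb}\,e^{(ju/2-j)b+o(b)}.
$$
There are at most $(n^a/a!)(e/\beta)^b$ choices of $(T,U)$. The lemma follows from the identities $n(\kappa y)^j=bwu^{j/2}$ and $(\beta/y)^j/\beta=wu^{-j/2}$. ∎

### B. Stopping-Set Scaling Laws for the BEC and LM1

*Proof of Theorem 6.* Let $d=e$ in case (a) and $d=\bar\beta_j$ in case (b). Put $\bar w=d^{(j-2)/2}$. For $b\le\theta dN$,
$$
w/\bar w=\bigl(b/(dN)\bigr)^{(j-2)/2}\le\theta^{(j-2)/2}<1.
$$
We claim that in either case the expected number of pairs to be excluded with $|U|=b$ is at most
$$
Cb^2\bigl(e^{\epsilon_k}w/\bar w\bigr)^b.\tag{8}
$$
In case (a), this is Lemma 7 with $a=0$ and $u=1$.

In case (b), take $u=1-c$, so that $\bar w=cu^{-j/2}$. The sum over $a\le jb$ contributes
$$
\sum_a\frac{(bwu^{j/2})^a}{a!}\le e^{bwu^{j/2}}\le e^{cb}.
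$$
By (3),
$$
wu^{-j/2}e^{1-j+ju/2+c}=\frac w{\bar w}\cdot\frac{c}{(1-c)^j}\,e^{-(j-2)(1+c)/2}=\frac w{\bar w},
$$
which proves (8).

For large $k$ we have $\sigma:=e^{\epsilon_k}\theta^{(j-2)/2}<1$. Bound $b-1$ of the $b$ equal factors in (8) by $\sigma$, and sum over $b$. The probability that a forbidden pair exists is at most
$$
Ce^{\epsilon_k}(dN)^{-(j-2)/2}\sum_{b\ge1}b^{1+j/2}\sigma^{b-1}=O(n^{-(j-2)/2}).\qquad∎
$$

*Remark 8.* The constant (3) is the one in [1]. Along the curve $d^{j-2}=c^2/(1-c)^j$, the function $v(d)$ of [1, Theorem 18] equals $d$ times the left side of the first equation in (3). Its positive root is therefore $d=\bar\beta_j$. The statement of that theorem refers to the root in $c$, while its proof uses $d$. Both readings are covered, since $\bar\beta_j^{\,j-2}=ce^{(j-2)(1+c)/2}>c^{j-2}$. That statement also leaves $\theta$ implicit. We have used the form in [1, Section III(v)], which corresponds to the limit taken in its proof.

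### C. Recovery of Every Symbol

The five laws are now proved. As a supplement, we combine them in the manner of [10], using the absence of small stopping pairs to finish the decoding.

**Corollary 9.** *For regular codes with $j\ge3$, $t<\tau$ and all large $k$, each decoder of Section IV, run until it stops, recovers every symbol w.h.p.*

*Proof.* Messages only improve. Since $y_i\to0$, for any $\gamma>0$ there are w.h.p. fewer than $\gamma n$ erased or incorrect variable-to-check messages at termination. For the BEC, Theorem 6(a) completes the proof.

For the verification decoders, consider the final messages. Call a set $S$ of verified nodes *settled* if its nodes send verified messages to every check that has a neighbor outside $S$. The nodes whose outputs are all verified form a settled set. Extend it to a maximal settled set $S$, and split the complement into correct nodes $T$ and erroneous nodes $U$. Each node of $U$ sends an incorrect message, so $|U|<\gamma n$.

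Suppose that a check adjacent to $T\cup U$ has only one edge to $T\cup U$, or has no edge to $U$. By rule (b) or (a), respectively, its neighbors outside $S$ are verified and send verified messages to all their other checks. Adding them gives a larger settled set, which is impossible. Hence either $T\cup U=\emptyset$ or $(T,U)$ is a stopping pair. For small $\gamma$, Theorem 6(b) excludes the latter w.h.p. ∎

## VI. Conclusion

The five scaling laws of Zhang and Pfister follow from two elementary estimates. Inequality (4) gives geometric decay of the DE recursions below their limiting thresholds, and evaluation at one point gives each converse. Lemma 7 gives both stopping-set constants, with LM1 differing from the BEC by one exponential series.
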